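\documentclass[11pt]{amsart}
\usepackage{amssymb, paralist, url}

\numberwithin{subsection}{section}
\numberwithin{equation}{subsection}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\bA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
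\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_{\mathrm m}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\rS{\mathrm{S}}
\newcommand\rH{\mathrm{H}}
\newcommand\mmu{\boldsymbol{\mu}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\sym{\operatorname{Sym}}
\newcommand\pr{\operatorname{pr}}
\newcommand\perf{\mathrm{perf}}

\begin{document}

\title{Tame stacks as quotients by finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Tame stacks were introduced by Abramovich, Olsson and Vistoli \cite{AOV} to play, in positive and mixed characteristic, the role that Deligne--Mumford stacks play in characteristic $0$. They are usually studied through the structure theorem \cite[Theorem~3.2]{AOV}. It says that a stack $\cM$ with finite inertia is tame exactly when, \'etale locally on its moduli space $M$, it has the form $[U/G]$, with $U$ finite over $M$ and $G$ a finite linearly reductive group scheme. The proof goes through henselian local rings, and gives no presentation of $\cM$ over a Zariski open subset of $M$.

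The theorem has since been carried far beyond finite inertia by Alper, Hall and Rydh \cite{AHR}. Their work, and its sequel with Halpern-Leistner, also replaces \'etale covers by Nisnevich covers \cite[Theorem~1.9 and Remark~1.10]{AHHR}. Less is available in the Zariski topology. Gabber's theorem on Brauer groups \cite{Gabber} deals with $\mmu_n$-gerbes. For smooth separated Deligne--Mumford stacks over a field with quasi-projective moduli space, Zariski local presentations by finite groups follow from the work of Kresch and Vistoli \cite{KV, Kresch}, completed in the generically wild case by Bragg, Hall and Mathur \cite{BHM}.

In this paper we remove the \'etale localization for arbitrary tame stacks whose moduli space is a scheme. The main result is Theorem~\ref{thm:main}. Let $\mmu_q\wr\rS_n$ be the finite flat group scheme of $n\times n$ monomial matrices with entries in $\mmu_q$. We show that, over any base, a tame stack is \emph{Zariski} locally on $M$ a quotient by such a group. If $M$ is affine of characteristic $p$, \emph{no localization is needed at all}.

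The statement one would like best is the theorem of \cite{AOV} itself, with a linearly reductive group and a Zariski cover. We prove this near every point with commutative automorphism group and every point of characteristic $0$. If $M$ is affine of characteristic $p$, we prove it with the trivial cover for stacks with commutative automorphism groups and for all tame gerbes. We also show that it is false in general: in every positive characteristic there is a smooth tame Deligne--Mumford curve that is not Zariski locally a quotient by any linearly reductive group scheme, finite or not. So for linearly reductive groups the Nisnevich topology cannot be replaced by the Zariski topology.

In characteristic $p$ the method does not need tameness, and it gives necessary and sufficient conditions. Theorem~\ref{thm:char-p} determines which stacks with finite inertia and affine moduli space are quotients by a finite group scheme defined over $\FF_p$, which are quotients by $\mmu_q\wr\rS_n$, and which are quotients by a finite locally diagonalizable group scheme. We give no bound for $n$. Nor do we characterize all the tame stacks that have a linearly reductive presentation in the Zariski topology.

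The proofs rest on vector bundles $E$ such that $E\otimes E$ is a direct sum of copies of $E$. Over an affine moduli space such a bundle is determined, up to multiples, by its local structure. This allows us to glue these bundles and to compare them with their Frobenius pullbacks. The gluing follows the pattern of Gabber's proof in \cite{Gabber}. The condition on $E$ is an algebraic counterpart of Pardon's use of regular bundles with trivial inertial Chern character on orbispaces \cite{Pardon}. To pass from bundles to covers we use Lang's isogeny, as in \cite{LS}, and a variant of the slicing argument of \cite{KV, Kresch}.

The bundles are constructed in Section~\ref{sec:bundles}, and the structure theorems are proved in Section~\ref{sec:quotients}. Appendix~\ref{sec:covers} contains three lemmas on finite \'etale covers of affine $\FF_p$-schemes, in the spirit of Achinger's theorem that such schemes are $K(\pi,1)$ spaces \cite{Achinger}.

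\section{Idempotent vector bundles}\label{sec:bundles}

\subsection{Conventions and known results}\label{sec:conventions}
As in \cite{AOV}, $\cM$ is an algebraic stack, locally of finite presentation over a quasi-separated scheme, with finite inertia $\cI\to\cM$. We denote its moduli space by $\rho\colon\cM\to M$, and write $\cM_T=\cM\times_MT$. A geometric point is a morphism $\xi\colon\spec k\to\cM$ with $k$ algebraically closed. Its automorphism group scheme is $G_\xi$, with identity component $G_\xi^0$. A \emph{finite \'etale cover} is a representable, finite, \'etale and surjective morphism.

We use the following facts on moduli spaces \cite{KM, Conrad, Rydh}. The morphism $\rho$ is a proper universal homeomorphism with $\rho_*\cO_\cM=\cO_M$, and its formation commutes with flat base change. For a geometric point $\xi$, the reduction of $\cM_{\spec k}$ is $\cB G_\xi$. \'Etale locally on $M$ there is a finite locally free surjection $W\to\cM$ from an affine scheme, and $W$ is then finite over $M$. If $M$ is affine, so is the moduli space of any finite \'etale cover of $\cM$.

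The stack $\cM$ is \emph{tame} if $\rho_*$ is exact on quasi-coherent sheaves. From \cite[\S2, Theorem~3.2, Corollary~3.3 and Proposition~3.6]{AOV} we use the following.
\begin{enumerate}
\item[(T1)] $\cM$ is tame if and only if every $G_\xi$ is linearly reductive. This means that $G_\xi^0$ is diagonalizable and the order of $G_\xi/G_\xi^0$ is invertible in $k$. In any $\cM$, the points with this property form an open set.
\item[(T2)] If $\cM$ is tame, then it is finitely presented over $M$, and $\cM_T$ is tame with moduli space $T$ for every $T\to M$.
\item[(T3)] Let $\cM$ be tame, and let $x\in M$ have residue field of characteristic exponent $p$. Over an \'etale neighborhood of $x$ we have $\cM\simeq[U/G]$, where $G$ is an extension of a constant group of order prime to $p$ by a diagonalizable group $\Delta$ of $p$-power order.
\end{enumerate}

A \emph{bundle} is a locally free sheaf of constant, finite and positive rank. Its fiber $E_\xi$ is a representation of $G_\xi$, and $E$ is \emph{faithful} if all its fibers are. We write $nE$ for $E^{\oplus n}$ with $n>0$, and call it a \emph{multiple} of $E$. We say that $E$ is \emph{projective} if $\Hom(E,-)$ is exact on quasi-coherent sheaves. If $\cM$ is tame and $M$ is affine, every bundle is projective.

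For the rest of this section $M=\spec R$ is affine.

\begin{definition}
Two bundles $P$ and $Q$ on $\cM$ are \emph{similar}, written $P\sim Q$, if they have isomorphic multiples over each strict henselization of $M$. A bundle $E$ of rank $r$ is \emph{idempotent} if $E\otimes E\simeq rE$.
\end{definition}

Similarity is an equivalence relation. It is preserved by flat base change on $M$, and can be checked on an \'etale cover of $M$. Multiples and arbitrary pullbacks of idempotent bundles are idempotent.

\begin{lemma}\label{lem:local}
Let $P$ and $Q$ be bundles on $\cM$.
\begin{enumeratea}
\item If $P$ is projective, then $\Hom(P,Q)\otimes_Rk\to\Hom_{G_\xi}(P_\xi,Q_\xi)$ is surjective for every geometric point $\xi$.
\item Assume either that $P\sim Q$, or that $P$ is projective and $P_\xi$ and $Q_\xi$ have isomorphic multiples for every $\xi$. Then there are $a,b>0$ such that $aP$ and $bQ$ are isomorphic Zariski locally on $M$. In particular $P\sim Q$.
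\end{enumeratea}
\end{lemma}

\begin{proof}
For part (a), the functor $\Hom(P,-)$ is exact and commutes with direct sums. A free presentation of the $R$-module $k$ therefore gives $\Hom(P,Q)\otimes_Rk=\Hom(P,Q\otimes_Rk)$. The sheaf $Q\otimes_Rk$ surjects onto the pushforward of $Q|_{\cB G_\xi}$, and we conclude by projectivity.

For part (b), fix $x\in M$, an algebraic closure $k$ of $\kappa(x)$, and a point $\xi\in\cM(k)$ over $x$. After passing to multiples, there are $\phi_i\in\Hom(P,Q)$ and $a_i\in k$ such that $\sum a_i\phi_i$ is an isomorphism $P_\xi\to Q_\xi$. Under the first hypothesis this holds because $\Hom(P,Q)$ commutes with flat base change. Under the second it follows from part (a).

Choose a local $\cO_{M,x}$-algebra $R'$, free of finite rank $d$, whose residue field is generated over $\kappa(x)$ by the $a_i$, and lift the $a_i$ to $R'$. We obtain a map $P\to Q$ over $R'$ that is an isomorphism at the only closed point, hence everywhere. Pushing forward gives $dP\simeq dQ$ over $\cO_{M,x}$, and so over a neighborhood of $x$. Since $M$ is quasi-compact, the multiples can be chosen independently of $x$.
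\end{proof}

\begin{lemma}\label{lem:patch}
Suppose that $M$ is covered by $s$ principal open sets $D(f_i)$, over each of which the bundles $P$ and $Q$ are isomorphic.
\begin{enumeratea}
\item We have $sP\simeq Q\oplus C$, where $C\simeq P^{\oplus(s-1)}$ over each $D(f_i)$.
\item We have
\[
\bigoplus_{j\text{ even}}\tbinom sj\,P^{\otimes j}\otimes Q^{\otimes(s-j)}\ \simeq\
\bigoplus_{j\text{ odd}}\tbinom sj\,P^{\otimes j}\otimes Q^{\otimes(s-j)}.
\]
\end{enumeratea}
\end{lemma}

\begin{proof}
Clearing denominators, we find $N>0$ and maps $\alpha_i\colon P\to Q$ and $\beta_i\colon Q\to P$ whose composites in both orders are multiplication by $f_i^N$. Write $\sum g_if_i^N=1$. Then $(g_i\beta_i)$ is a section of $(\alpha_i)\colon sP\to Q$. Since $\alpha_i$ is invertible over $D(f_i)$, this gives part (a).

Multiplication by $f_i^N$ is null-homotopic on the two-term complex $\alpha_i\colon P\to Q$. Hence the identity of the tensor product of these $s$ complexes is null-homotopic. The even and odd parts of a bounded contractible complex are isomorphic, which is part (b).
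\end{proof}

\begin{proposition}\label{prop:idempotent}
Let $E$ be a bundle on $\cM$ with $E\otimes E\sim E$.
\begin{enumeratea}
\item There is an idempotent bundle similar to $E$.
\item Any two idempotent bundles similar to $E$ have isomorphic multiples.
\end{enumeratea}
\end{proposition}

\begin{proof}
The bundles similar to $E$ are closed under direct sums and tensor products. Let $K$ be their Grothendieck group with respect to direct sum, tensored with $\QQ$. It is a commutative $\QQ$-algebra, a priori without unit, and the rank is a homomorphism $K\to\QQ$.

{\sc Cancellation.\enspace} We claim that if $[P]=[Q]$ in $K$, then $P$ and $Q$ have isomorphic multiples. After passing to multiples, we have $P\oplus C\simeq Q\oplus C$ with $C\sim E$. By Lemmas \ref{lem:local}(b) and \ref{lem:patch}(a), there is an $n$ such that $C$ is a direct summand of both $nP$ and $nQ$. Hence $P\oplus nP\simeq Q\oplus nP$ and $P\oplus nQ\simeq Q\oplus nQ$. Applying each of these $n$ times gives $2nP\simeq nP\oplus nQ\simeq 2nQ$.

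{\sc Uniqueness.\enspace} Let $P$ and $P'$ be idempotent bundles similar to $E$, of ranks $r$ and $r'$. Then $e=[P]/r$ and $e'=[P']/r'$ are idempotents of $K$, so $(e-e')^3=e-e'$. On the other hand, $e-e'$ is nilpotent by Lemmas \ref{lem:local}(b) and \ref{lem:patch}(b). So $e=e'$, and part (b) follows by cancellation.

{\sc Existence.\enspace} Replace $E$ by a multiple, and call its rank $r$. By Lemma~\ref{lem:local}(b) we may assume that $M$ is covered by $s$ principal open sets over which $E\otimes E\simeq rE$. Over the same open sets, $E^{\otimes n}\simeq r^{n-1}E$ for all $n\geq1$. Set $z=[E]/r$. Lemma~\ref{lem:patch}(b) gives $z^s(z-1)^s=0$. Hence $z^n=Z(n)$ for all $n\geq s$, where
\[
Z(n)=\sum_{j=0}^{s-1}\binom{n-s}{j}z^s(z-1)^j
\]
is a polynomial in $n$ of degree less than $s$ with coefficients in $K$. The identity $Z(n)Z(n')=Z(n+n')$ holds for all large $n$ and $n'$, hence identically. So $e=Z(0)$ is an idempotent of rank $1$. We must show that some multiple of $e$ is the class of a bundle.

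Write $u\geq v$ if $u-v$ is a nonnegative rational combination of classes of bundles similar to $E$. Lemma~\ref{lem:patch}(a), applied to $r^{n-s}E^{\otimes s}$ and $E^{\otimes n}$, gives
\[
0\leq z^n\leq sz^s\qquad\text{for all }n\geq s.
\]
The point is that this bound does not depend on $n$. Take an integer $t>s$, and interpolate $Z$ at the nodes $n_0=s$ and $n_j=jt$ for $1\leq j\leq s-1$. We get
\[
e=\sum_{j=0}^{s-1}\lambda_jz^{n_j},\qquad
\lambda_j=\prod_{i\neq j}\frac{n_i}{n_i-n_j}.
\]
As $t\to\infty$, we have $\lambda_0\to1$ and $\lambda_j\to0$ for $j\geq1$. So for large $t$
\[
e\geq\Bigl(\lambda_0-s\sum_{j\geq1}|\lambda_j|\Bigr)z^s\geq0.
\]
Thus $e=[P]/d$ for a bundle $P\sim E$ of rank $d$. Since $[P\otimes P]=[dP]$, cancellation gives $m(P\otimes P)\simeq mdP$ for some $m$. Then $mP$ is idempotent.
\end{proof}

The next theorem produces all the bundles that we need.

\begin{theorem}\label{thm:bundles}
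Let $M_1\to M$ be an \'etale surjection of affine schemes, and let $E_1$ be a bundle on $\cM_{M_1}$. Assume that $E_1\otimes E_1\sim E_1$, and that $\pr_1^*E_1\sim\pr_2^*E_1$ over $M_1\times_MM_1$. Then there is an idempotent bundle on $\cM$ whose pullback to $\cM_{M_1}$ is similar to $E_1$.
\end{theorem}

\begin{proof}
Let $T\to M$ be flat and of finite presentation. Call a bundle on $\cM_T$ \emph{good} if it becomes similar to $E_1$ over $T\times_MM_1$. Any two good bundles are similar, and their tensor product is good. If $T\to M$ factors through $M_1$, the pullback of $E_1$ is good.

There is a finite locally free surjection $T\to M$ that factors through $M_1$ Zariski locally on $T$ \cite[Tag 02LH]{Stacks}. (Cover $M_1$ by standard \'etale algebras, and split their monic polynomials.) We may take it of constant degree. Let $J$ be the set of $f\in\cO(T)$ such that there is a good bundle over $D(f)$. It is closed under multiplication by $\cO(T)$, and it generates the unit ideal.

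We claim that $J$ is closed under addition. If $f,g\in J$, then $D(f+g)$ is the union of the affine open sets $D(f(f+g))$ and $D(g(f+g))$. Over each of them there is a good idempotent bundle, by Proposition~\ref{prop:idempotent}(a). Their intersection is affine, so multiples of the two bundles glue, by Proposition~\ref{prop:idempotent}(b). Hence $f+g\in J$. It follows that $1\in J$, so there is a good bundle $E'$ on $\cM_T$.

Let $\pi\colon\cM_T\to\cM$ be the projection. Pass to a strict henselization of $M$, and lift it to $M_1$. Then $T$ becomes a finite disjoint union of strictly henselian schemes, so $E'$ and $\pi^*E_1$ have isomorphic multiples. Since $\pi_*\pi^*E_1$ is then a multiple of $E_1$, the bundle $\pi_*E'$ is good. We conclude by Proposition~\ref{prop:idempotent}(a).
\end{proof}

\begin{corollary}\label{cor:regular}
There is an idempotent bundle $E$ on $\cM$ such that, for every $\xi$, the fiber $E_\xi$ and the regular representation $\cO(G_\xi)$ have isomorphic multiples. In particular $E$ is faithful.
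\end{corollary}

\begin{proof}
Choose an affine \'etale cover $M_1\to M$ and a finite locally free surjection $\pi\colon W\to\cM_{M_1}$ of constant degree, with $W$ affine. Set $E_1=\pi_*\cO_W$. This is projective, because $\Hom(E_1,-)=\Gamma(W,\pi^!(-))$ and $\pi^!$ is exact.

The fiber of $E_1$ at $\xi$ is the ring of functions on a $G_\xi$-torsor over a finite $k$-scheme. So it has a filtration whose quotients are copies of $\cO(G_\xi)$. This representation is injective, so the filtration splits. The fibers of $E_1\otimes E_1$ are then multiples of $\cO(G_\xi)$ as well. By Lemma~\ref{lem:local}(b), the hypotheses of Theorem~\ref{thm:bundles} hold.
\end{proof}

\section{Quotients by finite group schemes}\label{sec:quotients}

\begin{definition}
Let $G\to M$ be a finite locally free group scheme. We say that $\cM$ is a \emph{quotient by $G$} if $\cM\simeq[U/G]$ over $M$, with $U$ finite over $M$.
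\end{definition}

This is the same as having a $G$-torsor on $\cM$ for which all the induced homomorphisms $G_\xi\to G_k$ are injective. Indeed, the total space of such a torsor is an algebraic space that is proper and quasi-finite over $M$, hence finite. In particular, a quotient by $G$ is also a quotient by any larger finite locally free group scheme. Group schemes over $\ZZ$ or $\FF_p$ are understood to be pulled back to $M$. We write $G\wr\rS_n=G^n\rtimes\rS_n$.

\begin{theorem}\label{thm:main}
In parts \textup{(a)} and \textup{(b)}, let $\cM$ be a tame stack whose moduli space $M$ is a scheme.
\begin{enumeratea}
\item Let $\xi$ be a geometric point over $x\in M$, and let $q$ be the exponent of $G_\xi^0$. Then $x$ has a Zariski neighborhood $V$ such that $\cM_V$ is a quotient by $\mmu_q\wr\rS_n$ for some $n$.

If $G_\xi$ is commutative, or if $x$ has characteristic $0$, then $V$ can be chosen so that $\cM_V$ is a quotient by a finite linearly reductive group scheme over $V$.

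\item If $M$ is an affine $\FF_p$-scheme, then $\cM$ is a quotient by $\mmu_q\wr\rS_n$ for some power $q$ of $p$ and some $n$.

If moreover all the $G_\xi$ are commutative, or if $\cM\to M$ is a gerbe, then $\cM$ is a quotient by a finite linearly reductive group scheme over $M$.

\item For every prime $p$ there is a smooth tame Deligne--Mumford stack $\cM$ over $\overline\FF_p$, with moduli space $\bA^1$, with the following property. For no Zariski neighborhood $V$ of $0$ is $\cM_V$ the quotient of an algebraic space over $V$ by a linearly reductive group scheme over $V$, finite or not.
\end{enumeratea}
\end{theorem}

In part (c), linearly reductive group schemes are affine, flat and finitely presented, as in \cite{AHR}. Most of part (b) is contained in the following result, where $\cM$ need not be tame.

\begin{theorem}\label{thm:char-p}
Let $\cM$ be a stack with finite inertia whose moduli space $M$ is an affine $\FF_p$-scheme.
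\begin{enumeratea}
\item $\cM$ is a quotient by a finite group scheme defined over $\FF_p$ if and only if the image of the identity section $\cM\to\cI$ is open.
\item $\cM$ is a quotient by $\mmu_q\wr\rS_n$, for some power $q$ of $p$ and some $n$, if and only if every $G_\xi^0$ is diagonalizable.
\item $\cM$ is a quotient by a finite locally diagonalizable group scheme over $M$ if and only if every $G_\xi$ is diagonalizable.
\end{enumeratea}
\end{theorem}

For a given arithmetic stack, the failure in Theorem~\ref{thm:main}(c) is confined to finitely many characteristics.

\begin{corollary}
Let $\cM$ be a stack of finite type over $\ZZ$ with finite inertia, whose moduli space is a scheme. After inverting finitely many primes, $\cM$ is Zariski locally on $M$ a quotient by a constant linearly reductive group.
\end{corollary}

\begin{proof}
The set of points of $M$ near which there is such a presentation is open. It contains $M_\QQ$, by (T1) and the proof of Theorem~\ref{thm:main}(a) below. The image of its complement in $\spec\ZZ$ is constructible and misses the generic point, so it is finite.
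\end{proof}

The following standard constructions let us pass to finite \'etale covers.

\begin{lemma}\label{lem:transfer}
Assume that $M$ is affine.
\begin{enumeratea}
\item Let $G$ be a finite flat group scheme over $\ZZ$, or over $\FF_p$ if $M$ is an $\FF_p$-scheme. If a finite \'etale cover $\cZ$ of $\cM$ is a quotient by $G$, then $\cM$ is a quotient by $G\wr\rS_n$ for some $n$.
\item Let $M'\to M$ be a finite \'etale cover. If $\cM_{M'}$ is a quotient by $G'\to M'$, then $\cM$ is a quotient by the Weil restriction $G$ of $G'$ to $M$. If $G'$ is linearly reductive or locally diagonalizable, so is $G$.
\end{enumeratea}
\end{lemma}

\begin{proof}
For part (a), by taking copies of open and closed pieces of $\cZ$ we may assume that it has constant degree $n$. A $(G\wr\rS_n)$-torsor is the same as a finite \'etale cover of degree $n$ together with a $G$-torsor on it. The kernel of $G_\xi\to(G\wr\rS_n)_k$ fixes the points $\zeta$ of $\cZ$ over $\xi$. So it lies in the kernel of $G_\zeta\to G_k$, which is trivial.

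For part (b), take the Weil restriction of the given torsor along $\cM_{M'}\to\cM$. \'Etale locally on $M$, the resulting group and torsor are nonempty finite products of pullbacks of the given ones. All the assertions follow from this.
\end{proof}

Since $\mmu_q^r\wr\rS_n\subseteq\mmu_q\wr\rS_{rn}$, part (a) with $G=\mmu_q^r$ produces a group of the kind that appears in the theorems.

\subsection{The local case}
In the next two lemmas $\cM$ is tame and $M=\spec R$ is local. Let $k$ be an algebraic closure of the residue field, let $k_s\subseteq k$ be the separable closure, and let $\xi\in\cM(k)$ lie over the closed point. Any finitely many elements of $k_s$ lift to a local finite \'etale $R$-algebra. We refer to base change to such an algebra as \emph{enlarging $R$}.

\begin{lemma}\label{lem:slice}
There is a finite \'etale cover $\cZ\to\cM$ whose points over $\xi$ have automorphism group $G_\xi^0$.
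\end{lemma}

\begin{proof}
Take an affine \'etale neighborhood $M_1$ of the closed point as in (T3). It surjects onto $M$. Let $E_1$ be the bundle associated with the representation $\cO(G/\Delta)$. For a geometric point $\eta$, the group $N_\eta=G_\eta\cap\Delta$ is the only normal subgroup scheme of $G_\eta$ of $p$-power order and index prime to $p$. So it does not depend on the presentation. The fibers of $E_1$ and $E_1\otimes E_1$ at $\eta$ are multiples of $\cO(G_\eta/N_\eta)$. By Lemma~\ref{lem:local}(b) and Theorem~\ref{thm:bundles}, there is a bundle $E$ on $\cM$ such that $V=E_\xi$ is a faithful representation of the finite group $H=G_\xi/G_\xi^0$. Call its rank $r$.

Set $A=\bigoplus_d\Gamma(\cM,\sym^dE^\vee)$. By Lemma~\ref{lem:local}(a), the image of $A$ spans $k[V]^H$ over $k$. By homogeneous prime avoidance, there are homogeneous $h_1,\dots,h_r\in A$ of positive degree whose only common zero in $V$ is the origin. Since $V\to V/H$ is generically \'etale, there are also $g_1,\dots,g_r\in A$ whose Jacobian determinant on $V$ is nonzero. Replacing the $h_i$ by powers, we may assume that $\deg h_i>\deg g_i$. Then the map
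\[
\Phi\colon\bA^1\times V\longrightarrow\bA^1\times\bA^r,\qquad
(t,v)\longmapsto\bigl(t,\,h(v)+tg(v)\bigr)
\]
is finite and surjective. Let $B$ be the set of $(t,v)$ such that $v$ has nontrivial stabilizer in $H$, or the Jacobian of $h+tg$ vanishes at $v$. The coefficient of $t^r$ in this Jacobian is nonzero, so $B$ is a proper closed subset. Hence there is a point $(t,c)\notin\Phi(B)$ with coordinates in $k_s$. Enlarge $R$, and lift these coordinates to $R$.

Let $\cZ$ be the closed substack of the total space of $E$ defined by $h_i+tg_i=c_i$ for $1\leq i\leq r$. The $h_i$ have no common zero on the projectivization of $E$ over the closed point, so by properness they have none at all. Hence $\cZ$ is closed in the projective completion of $E$, and is finite over $\cM$. By the Jacobian criterion it is \'etale over $\cM$ at the points over $\xi$. These include all the closed points of $\cZ$, so it is \'etale everywhere. Its fiber over $\xi$ is a nonempty free $H$-set, which proves the lemma.
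\end{proof}

\begin{lemma}\label{lem:split}
Let $\cZ\to\cM$ be a finite \'etale cover, with moduli space $N$. Assume that the automorphism groups of its points over $\xi$ are diagonalizable and killed by $m$. Then there is a finite \'etale cover $N'\to N$ such that $\cZ_{N'}$ is a quotient by $\mmu_m^r$ for some $r$.
\end{lemma}

\begin{proof}
The stack $\cZ$ is tame, and by Corollary~\ref{cor:regular} it has a faithful bundle $E$, of rank $r$ say. By Lemma~\ref{lem:local}(a) there are $b_1,\dots,b_s\in\End(E)$ that span $\End_{G_\zeta}(E_\zeta)$ at each of the finitely many points $\zeta$ over $\xi$. Since $E_\zeta$ is a sum of characters, the discriminant of $\sum t_ib_i$ at $\zeta$ is a nonzero polynomial in the $t_i$. Choose values $t_i\in k_s$ at which none of these polynomials vanishes, and enlarge $R$. We obtain $b\in\End(E)$ whose discriminant is a unit.

The characteristic polynomial of $b$ has coefficients in $\cO(N)$, and it splits over a finite \'etale cover $N'\to N$. On $\cZ_{N'}$ the eigenspaces of $b$ decompose $E$ into line bundles $L_1,\dots,L_r$. The automorphism groups of the closed points act trivially on $L_i^{\otimes m}$. The scheme $N'$ is semilocal, so by Lemma~\ref{lem:local}(a) and the Chinese remainder theorem, $L_i^{\otimes m}$ has a section that vanishes at no closed point. Thus $L_i^{\otimes m}$ is trivial. The $L_i$ define a $\mmu_m^r$-torsor, and its total space is an algebraic space because $E$ is faithful.
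\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
By (T2) we may apply the two lemmas over $R=\cO_{M,x}$. Together with Lemma~\ref{lem:transfer}(a), they show that $\cM_{\spec R}$ is a quotient by some $\mmu_q\wr\rS_n$. If $G_\xi$ is commutative, then it is diagonalizable. In that case Lemma~\ref{lem:split} with $\cZ=\cM_{\spec R}$, and Lemma~\ref{lem:transfer}(b), give a presentation by a locally diagonalizable group scheme, which is linearly reductive.

The covers, group schemes and torsors involved are finitely presented, so they extend over a neighborhood $V$ of $x$. The points of the total space with nontrivial automorphism group form a closed set. Its image in $V$ is closed and misses $x$, and we remove it. Finally, if $x$ has characteristic $0$ then $q=1$, and $\rS_n$ is linearly reductive once we shrink $V$ so that $n!$ is invertible.
\end{proof}

\subsection{Affine moduli spaces in positive characteristic}
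In the next three propositions $M$ is an affine $\FF_p$-scheme, and $F$ denotes the absolute Frobenius morphism.

\begin{proposition}\label{prop:connected}
Assume either that the identity section of $\cI$ has open image, or that every $G_\xi^0$ is diagonalizable. Then $\cM$ has a finite \'etale cover all of whose automorphism groups are connected.
\end{proposition}

\begin{proof}
{\sc Covers over a strictly henselian base.\enspace} Let $T$ be a strict henselization of $M$, and let $\xi$ lie over its closed point. We claim that restriction to $\cB G_\xi$ identifies the finite \'etale $\cM_T$-schemes with the finite $G_\xi/G_\xi^0$-sets. Choose a finite locally free surjection $W\to\cM_T$ with $W$ affine. The fiber powers of $W$ over $\cM_T$ are finite over $T$, so they are disjoint unions of strictly henselian schemes. Their categories of finite \'etale schemes are therefore unchanged by pullback to $\cB G_\xi$. The claim follows by descent.

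{\sc The problem is solvable \'etale locally.\enspace} Extend the cover $\cB G_\xi^0\to\cB G_\xi$ to $\cM_T$, and then to a finite \'etale cover $\cZ\to\cM_{M'}$, where $(M',x')$ is an \'etale neighborhood of the given point. The stack $\cZ$ has one point over $x'$, with automorphism group $G_\xi^0$.

After shrinking $M'$, the identity section of the inertia of $\cZ$ has open image. Under the first hypothesis this is inherited from $\cM$. Under the second, we may assume that $\cZ$ is tame by (T1), and it follows from (T3), because $\Delta$ is infinitesimal in characteristic $p$. The complement of the identity section thus has closed image in $M'$, and this image misses $x'$. After we remove it, all the automorphism groups of $\cZ$ are connected.

So we obtain an affine \'etale cover $M_1\to M$ and a finite \'etale cover $f\colon\cZ_1\to\cM_{M_1}$, which we may take of constant degree, with connected automorphism groups.

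{\sc Globalization.\enspace} Set $E_1=f_*\cO_{\cZ_1}$. Over a strict henselization, a cover with connected automorphism groups corresponds to a free $G_\xi/G_\xi^0$-set. Hence any two such covers become isomorphic after taking disjoint copies. This applies to the two pullbacks of $\cZ_1$ over $M_1\times_MM_1$, and to $\cZ_1$ and its fiber square. So Theorem~\ref{thm:bundles} gives an idempotent bundle $E$ on $\cM$ that is similar to $E_1$ over $M_1$. The kernel of the action of $G_\xi$ on $E_\xi$ is $G_\xi^0$.

Since $f$ is \'etale, $F^*E_1\simeq E_1$. Hence the idempotent bundle $F^*E$ is similar to $E$. By Proposition~\ref{prop:idempotent}(b), after passing to a multiple we have $F^*E\simeq E$. Let $r$ be the rank of $E$. The Lang map of $\GL_r$ is a $\GL_r(\FF_p)$-torsor, so the frames of $E$ fixed by this isomorphism form a finite \'etale cover of $\cM$ (see \cite{LS}, and \cite{Zhang} for stacks). The bundle $E$ is trivial on this cover, so the automorphism groups of the cover are contained in the groups $G_\xi^0$.
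\end{proof}

\begin{proposition}\label{prop:kernel}
If every $G_\xi$ is connected, then $\cM$ is a quotient by the kernel of $F^a\colon\GL_{r,\FF_p}\to\GL_{r,\FF_p}$ for some $a$ and $r$.
\end{proposition}

\begin{proof}
Let $E$ be a faithful idempotent bundle, as in Corollary~\ref{cor:regular}. Choose an affine \'etale cover $M_1\to M$ and a finite locally free surjection $W\to\cM_{M_1}$ with $W$ affine. Set $W_2=W\times_{\cM_{M_1}}W$. The morphism $W_2\to W\times_{M_1}W$ is finite and surjective, and its geometric fibers are torsors under the connected groups $G_\xi$. So it is a universal homeomorphism, and induces an isomorphism on perfections \cite[Lemma~3.8]{BS}. The same holds for the triple products.

Thus the pullback of $E$ to $W_\perf$ has a descent datum for $W_\perf\to(M_1)_\perf$. Vector bundles on perfect schemes satisfy descent for $v$-covers, which include integral surjections \cite[Theorem~4.1]{BS}. So this pullback descends to $(M_1)_\perf$. After replacing $M_1$ by a Zariski cover, it has a basis whose two pullbacks to $(W_2)_\perf$ agree. This basis and this equality exist at a finite stage of the perfection. In other words, $F^{a*}E$ is trivial on $\cM_{M_1}$ for some $a$.

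Now $F^{a*}E$ and $\cO_\cM$ are similar idempotent bundles. By Proposition~\ref{prop:idempotent}(b), after passing to a multiple of $E$, the bundle $F^{a*}E$ is trivial on $\cM$. A trivialization reduces the structure group of $E$ to the kernel of $F^a$. Since $E$ is faithful, this proves the proposition.
\end{proof}

\begin{proposition}\label{prop:diagonal}
If every $G_\xi$ is diagonalizable and killed by $m$, then there is a finite \'etale cover $M'\to M$ such that $\cM_{M'}$ is a quotient by $\mmu_m^n$ for some $n$.
\end{proposition}

\begin{proof}
The stack $\cM$ is tame. Consider the sheaf $\cC=\mathrm R^1\rho_*\Gm$ on the small \'etale site of $M$. Its stalk at the image of $\xi$ maps to the character group of $G_\xi$. This map is injective: by Lemma~\ref{lem:local}(a), a line bundle with trivial character at $\xi$ is trivial over a neighborhood of the image of $\xi$. By Lemma~\ref{lem:split} and spreading out, $\cM$ is \'etale locally on $M$ a quotient by some $\mmu_m^r$. The characters of the $r$ associated line bundles generate all the character groups. So the stalks of $\cC$ are the character groups, and $\cC$ is \'etale locally a quotient of $(\ZZ/m)^n$ for some $n$.

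By Lemma~\ref{lem:sheaf}, after a finite \'etale cover of $M$ the sheaf $\cC$ is generated by global sections $c_1,\dots,c_n$. For an $M$-scheme $T$, let $\cG_i(T)$ be the groupoid of line bundles $L$ on $\cM_T$ whose character at each geometric point is given by $c_i$, together with a trivialization of $L^{\otimes m}$. By (T2) and the previous paragraph, such objects exist \'etale locally. Any two of them are isomorphic locally on $T$ after extracting an $m$-th root of a unit. Their automorphism group is $\mmu_m(T)$. So $\cG_i$ is a $\mmu_m$-gerbe over $M$.

By Lemma~\ref{lem:gerbe}, all the $\cG_i$ have sections over a finite \'etale cover $M'\to M$. These sections define a $\mmu_m^n$-torsor on $\cM_{M'}$. The homomorphisms $G_\xi\to\mmu_m^n$ are injective, because the $c_i$ generate the character groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char-p}]
If $\cM=[U/G]$, then the pullback of $\cI$ to $U$ is a closed subgroup scheme of $G_U$. The identity is an open point of any finite group scheme over $\FF_p$, and the identity component of $\mmu_q\wr\rS_n$ is $\mmu_q^n$. So the three conditions are necessary.

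Conversely, in parts (a) and (b) let $\cZ\to\cM$ be the cover given by Proposition~\ref{prop:connected}. For part (a), apply Proposition~\ref{prop:kernel} to $\cZ$, and then Lemma~\ref{lem:transfer}(a). For part (b), the automorphism groups of $\cZ$ are connected, diagonalizable and of bounded order, so they are killed by a power $q$ of $p$. Apply Proposition~\ref{prop:diagonal} to $\cZ$, and then Lemma~\ref{lem:transfer}(a). Part (c) follows from Proposition~\ref{prop:diagonal} and Lemma~\ref{lem:transfer}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
By (T1) and Theorem~\ref{thm:char-p}, only the case of a gerbe is left. Let $\cZ\to\cM$ be the cover given by Proposition~\ref{prop:connected}, with moduli space $N$. Locally on $M$ in the fppf topology we have $\cM=\cB G$, where $G$ is an extension of a constant group $Q$ by a connected diagonalizable group. There $\cZ=[Y/G]$, for a finite \'etale scheme $Y$ on which $Q$ acts freely. Hence $N\to M$ is a finite \'etale cover, and $\cZ\to N$ is a gerbe banded by a locally diagonalizable group.

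After a finite \'etale cover of $N$, the band is a product of groups $\mmu_q$. After a further one the gerbe has a section, by Lemma~\ref{lem:gerbe}. So $\cM_{M'}\simeq\cB G'$ for some finite \'etale cover $M'\to M$ and some finite linearly reductive $G'\to M'$. We conclude by Lemma~\ref{lem:transfer}(b).
\end{proof}

\subsection{A tame curve without a linearly reductive presentation}
Let $k=\overline\FF_p$. Choose a prime $\ell\neq p$ and a power $q>1$ of $p$ with $\ell\mid q-1$. Let $\Gamma$ be the group of transformations $y\mapsto\zeta y+a$ of $\bA^1_k$, where $\zeta^\ell=1$ and $a\in\FF_q$. Its order is $\ell q$. The stabilizer $\Gamma_y$ has order $\ell$ if $y\in\FF_q$, and is trivial otherwise. The subgroups $\Gamma_y$ generate $\Gamma$.

Let $H=\FF_\ell[\Gamma]$ be the regular $\Gamma$-module. Let $H\rtimes\Gamma$ act on $\bA^1_k$ through $\Gamma$, and set
\[
\cM=[\bA^1_k/(H\rtimes\Gamma)].
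\]
This is a smooth Deligne--Mumford stack. Its automorphism groups are $\ell$-groups, so it is tame. Its moduli space is $M=\spec k[(y^q-y)^\ell]$, and the points of $\FF_q$ lie over $0\in M$. The normal subgroup $H$ defines a subgroup $\cH\subseteq\cI$, which is a local system of $\FF_\ell$-vector spaces on $\cM$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
Let $V$ be a Zariski neighborhood of $0$, and let $V'\to V$ be a connected finite \'etale cover. We claim that the monodromy group of $\cH$ on $\cM_{V'}$ is the whole of $\Gamma\subseteq\aut(H)$. It is enough to show that $C=\bA^1\times_MV'$ is connected. Since $C/\Gamma=V'$, the group $\Gamma$ permutes the components of $C$ transitively. A component $C_1$ surjects onto the inverse image of $V$ in $\bA^1$. So for every $y\in\FF_q$ it contains a point $(y,v)$, and this point is fixed by $\Gamma_y$. Hence $C_1$ is stable under all the $\Gamma_y$, and so under $\Gamma$. This proves the claim.

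Now suppose that $\cM_V=[U/G]$, with $G\to V$ linearly reductive. By the structure theorem for linearly reductive group schemes in characteristic $p$ proved in \cite{AHR}, $G$ is an extension of a finite \'etale group $Q$ of order prime to $p$ by a group $D$ of multiplicative type. Since $V$ is normal, there is a connected finite \'etale cover $V'\to V$ over which $Q$ is constant and $D$ is diagonalizable \cite[Expos\'e~X, 5.16]{SGA3}. Let $P\to\cM_{V'}$ be the given $G$-torsor, and let $\cY$ be a connected component of $P/D$. Then $\cY\to\cM_{V'}$ is a Galois cover of degree prime to $p$.

Since $P$ is an algebraic space, $\cH$ embeds in the automorphism group scheme of the torsor $P$. Over $\cY$ the structure group of $P$ reduces to $D$, and conjugation by $D$ is trivial on both $D$ and $Q$. So over $\cY$ this automorphism group scheme is again an extension of $Q$ by $D$. It follows that $\cH|_\cY$ is an extension of a local system contained in $Q$ by one contained in $D[\ell]$. Both are constant, so the monodromy group of $\cH$ on $\cY$ is an $\ell$-group. By the claim, it has index prime to $p$ in $\Gamma$. This is impossible, because $p$ divides the order of $\Gamma$.
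\end{proof}

\begin{remark}
The generic stabilizer is not essential. Let $W$ be a faithful linear representation of $H\rtimes\Gamma$ over $k$. Then $[(\bA^1\times W)/(H\rtimes\Gamma)]$ is smooth and tame, has trivial generic stabilizer, and contains $\cM$ as a closed substack. A linearly reductive presentation near the origin would restrict to one of $\cM$, so there is none.
\end{remark}

\begin{example}
Neither hypothesis on $M$ can be dropped from Theorem~\ref{thm:main}(b), even for gerbes with commutative automorphism groups.

Over $\CC$, let $t\in\Gm$ act on $\SL_2$ as right multiplication by $\operatorname{diag}(t^2,t^{-2})$. The quotient stack is a $\mmu_2$-gerbe over an affine quadric. Its finite \'etale covers are trivial, because $\SL_2$ is simply connected and $\Gm$ is connected. Finite flat group schemes are \'etale in characteristic $0$, so this stack is not a quotient by any of them.

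Over $\overline\FF_p$, the weighted projective line $\PP(\ell,\ell)$, for a prime $\ell\neq p$, is a $\mmu_\ell$-gerbe over $\PP^1$. Its fundamental group is a quotient of $\ZZ/\ell$, and is trivial because its Picard group is $\ZZ$. The groups in Theorem~\ref{thm:main}(b) are extensions of \'etale groups by infinitesimal ones. So the automorphism groups $\mmu_\ell$ act trivially on the fibers of every torsor under such a group.
\end{example}

\appendix
\section{Finite \'etale covers of affine schemes}\label{sec:covers}

In this appendix $T=\spec R$ is an affine $\FF_p$-scheme.

\begin{lemma}\label{lem:unramified}
Let $Y\to T$ be a finite morphism with \'etale fibers. After a finite \'etale cover of $T$, the scheme $Y$ is a finite disjoint union of closed subschemes of $T$. In particular, a finite \'etale cover of a closed subscheme of $T$ acquires a section after a finite \'etale cover of $T$.
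\end{lemma}

\begin{proof}
Let $b=(b_1,\dots,b_n)$ be a column of generators of the $R$-module $\cO(Y)$. Since the fibers are \'etale, Nakayama's lemma shows that the entries of $b^{(p)}=(b_1^p,\dots,b_n^p)$ also generate. So $b^{(p)}=Ab$ and $b=A'b^{(p)}$ for matrices $A$ and $A'$ over $R$. Two elementary block operations and a swap,
\[
(b,0)\longmapsto(b,Ab)\longmapsto(b-A'Ab,Ab)=(0,b^{(p)})\longmapsto(b^{(p)},0),
\]
give a matrix $\Phi\in\GL_{2n}(R)$ with $\Phi(b,0)=(b,0)^{(p)}$. Hence $Y$ is a closed subscheme of
\[
\spec R[x_1,\dots,x_{2n}]/(x^{(p)}-\Phi x).
\]
This scheme is finite \'etale of degree $p^{2n}$ over $T$, and it is enough to split it.

If $Y$ is a finite \'etale cover of a closed subscheme, then the resulting pieces are open and closed in that subscheme, and they cover it. This gives a section.
\end{proof}

\begin{lemma}\label{lem:sheaf}
Let $\cC$ be an \'etale sheaf on $T$ that is \'etale locally a quotient of the constant sheaf $\Lambda=(\ZZ/m)^n$. Then $\cC$ is a quotient of $\Lambda$ over a finite \'etale cover of $T$.
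\end{lemma}

\begin{proof}
Near a geometric point $x$, the sheaf $\cC$ is a quotient of the constant sheaf $\cC_x$. So the set $T_j$ where the stalk has order at least $j$ is closed, and $\cC$ is locally constant on $T_j\smallsetminus T_{j+1}$. We show by descending induction on $j$ that, after a finite \'etale cover of $T$, there is a surjection $\Lambda\to\cC|_{T_j}$. For large $j$ the set $T_j$ is empty, and $T_1=T$. So let $Z=T_{j+1}$, and assume given a surjection $s\colon\Lambda\to\cC|_Z$.

Let $A$ be a quotient group of $\Lambda$ of order $j$. On reduced $T$-schemes, the functor of surjections $\cC\to A$ is represented by a reduced scheme $Y_A$. Indeed, \'etale locally on $T$ it is the closed subset of $T\times\Hom(\Lambda,A)$ formed by the surjections that kill the kernel of $\Lambda\to\cC$. So $Y_A$ is finite over $T$ with \'etale fibers, and it is finite \'etale over the reduced scheme $T_j\smallsetminus Z$.

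Apply Lemma~\ref{lem:unramified} to all the $Y_A$. After a finite \'etale cover of $T$, we obtain finitely many closed subsets $Y_i\subseteq T_j$ and surjections $\pi_i\colon\cC|_{Y_i}\to A_i$ onto constant sheaves, which are isomorphisms outside $Z$. The sets $Y_i\smallsetminus Z$ are open and closed in $T_j\smallsetminus Z$, and they cover it. By shrinking the $Y_i$ outside $Z$, we may assume that these sets are disjoint. We view sheaves on closed subsets as sheaves on $T_j$. A check on stalks gives
\[
\cC|_{T_j}=\Bigl\{(c,(a_i))\in\cC|_Z\oplus\bigoplus_i(A_i)_{Y_i}\ :\ a_i=\pi_i(c)\text{ on }Y_i\cap Z\Bigr\}.
\]

Fix surjections of groups $s_i\colon\Lambda\to A_i$. Any two surjections $\Lambda\to A_i$ differ by an automorphism of $\Lambda$, by the uniqueness of projective covers over $\ZZ/m$. So there are locally constant functions $g_i\colon Y_i\cap Z\to\aut(\Lambda)$ with $s_ig_i=\pi_is$. Set
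\[
\Lambda'=\Bigl\{(\lambda,(\lambda_i))\in\Lambda_Z\oplus\bigoplus_i\Lambda_{Y_i}\ :\ \lambda_i=g_i(\lambda)\text{ on }Y_i\cap Z\Bigr\}.
\]
Since the $g_i$ are locally constant, $\Lambda'$ is locally isomorphic to $\Lambda$ on $T_j$. The maps $s$ and $s_i$ define a surjection $\Lambda'\to\cC|_{T_j}$. The scheme of bases of $\Lambda'$ is a finite \'etale cover of $T_j$. By Lemma~\ref{lem:unramified}, it has a section after a finite \'etale cover of $T$. This completes the induction.
\end{proof}

For $m$ prime to $p$, the last lemma also follows from \cite{Achinger}. Its proof uses Corollary~\ref{cor:regular} and Proposition~\ref{prop:connected}, which do not depend on this appendix.

\begin{lemma}\label{lem:gerbe}
Every class in $\rH^2_{\mathrm{fppf}}(T,\mmu_m)$ vanishes on a finite \'etale cover of $T$.
\end{lemma}

\begin{proof}
Using the exact sequences $1\to\mmu_a\to\mmu_{ab}\to\mmu_b\to1$, we may assume that $m$ is prime. Let $\cG\to T$ be a gerbe representing the class. If $m\neq p$, Proposition~\ref{prop:connected} gives a finite \'etale cover of $\cG$ by an algebraic space. This space is a finite \'etale cover of $T$ over which $\cG$ has a section. So let $m=p$.

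{\sc Reduction to the smooth case.\enspace} Take the summand of weight $1$ of the bundle on $\cG$ given by Corollary~\ref{cor:regular}. It has constant rank $n>0$. It exhibits $\cG$ as the pullback of the gerbe $\cB\GL_n\to\cB H$, where $H=\GL_n/\mmu_p$, along the morphism $T\to\cB H$ given by some $H$-torsor $P$.

Embed the reductive $\FF_p$-group $H$ in some $\GL_a$. The vector bundle of rank $a$ associated with $P$ has a complement, of rank $b$ say, in a free module. So $P$ is part of an $(H\times\GL_b)$-torsor whose extension to $\GL_{a+b}$ is trivial. Therefore $T\to\cB H$ factors through $\GL_{a+b}/(H\times\GL_b)$. This quotient is smooth, and it is affine because the subgroup is reductive \cite{Richardson}. We may thus assume that $T$ is smooth over $\FF_p$.

{\sc The smooth case.\enspace} On the small \'etale site of $T$, set $\nu=\Gm/\Gm^p$. By the Kummer sequence, $\rH^2_{\mathrm{fppf}}(T,\mmu_p)=\rH^1(T,\nu)$. There is an exact sequence
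\[
0\longrightarrow\nu\longrightarrow\Omega^1_{T,\mathrm{closed}}\xrightarrow{\ 1-C\ }\Omega^1_T\longrightarrow0,
\]
where $C$ is the Cartier operator \cite[III, Proposition~4.14]{Milne}. The middle term is a coherent subsheaf of $F_*\Omega^1_T$, so it has no higher cohomology. Hence our class is the boundary of a form $\omega=\sum a_i\,db_i$.

Adjoin elements $u_i$ with $u_i^{p+1}-b_iu_i+1=0$. Each $u_i$ is a unit, and the derivative of its equation is $u_i^p-b_i=-u_i^{-1}$. So this is a finite \'etale cover. On it we have $b_i=u_i^p+u_i^{-1}$, and therefore $\omega=\sum a_i'\,du_i/u_i$ with $a_i'=-a_i/u_i$. Now adjoin elements $x_i$ with $x_i^p-x_i=a_i'$, which is another finite \'etale cover. Then
\[
\omega=(1-C)\Bigl(\sum_i x_i^p\,\frac{du_i}{u_i}\Bigr),
\]
so the boundary of $\omega$ vanishes.
\end{proof}

\end{document}
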